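\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ch}{Ch}
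\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title[Pure Gaussian type in several variables]{D-modules of pure Gaussian type in several variables and their Fourier--Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study algebraic connections on $\C^n$ whose exponential factors at infinity are homogeneous of degree two. We classify them by four Stokes matrices subject to a braid invariance condition. For every $n$ and every nondegenerate set of parameters, we obtain the Stokes matrices of the Fourier--Laplace transform by letting an explicit braid act. The one-variable theorems of C.\ Sabbah and A.\ Hohl are cases in which this braid is trivial. If the parameters have positive definite real part, we also give a closed minimax formula for all Stokes filtrations of the transform. Finally, we allow exponential factors with terms of lower order.
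\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic connection on the affine line is of pure Gaussian type if its exponents at infinity have the form $-\frac c2z^2$, with $c$ in a finite set $C\subset\C^\times$. It is determined by four Stokes multipliers, and its Fourier--Laplace transform is of the same kind, with parameters $-1/c$. C.\ Sabbah \cite[Theorem 4.2]{Sab16} proved that the multipliers do not change, for suitable base directions, when all parameters have the same argument. A.\ Hohl \cite[Theorems 10.1 and 11.2]{Hohl} proved this with enhanced ind-sheaves and reached the same conclusion for certain non-aligned parameters.

In one variable, much more is now available. After the work of B.\ Malgrange \cite{Mal91}, T.\ Mochizuki \cite{Moc18} described the Stokes structure of the transform of any holonomic module. J.\ Dou\c{c}ot and A.\ Hohl gave an algorithm for monomial exponents whose coefficients have equal modulus \cite{DH24}, and closed formulas for a special class of connections \cite{DH26}. In several variables, M.\ Kashiwara and P.\ Schapira \cite{KS16} translated the transform into an operation on enhanced ind-sheaves. From this, Y.\ Ito and K.\ Takeuchi \cite{IT20,Tak22} computed ranks and exponential factors for large classes of modules. These results do not give the Stokes matrices, and we know of no explicit transformation rule for Stokes matrices of irregular connections in dimension $n\geq2$.

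The purpose of this article is to give such a rule for pure Gaussian type in any dimension. The parameters become symmetric $n\times n$ matrices $c$, with exponents $-\frac12z\cdot cz$. More generally, we allow all algebraic exponents which are homogeneous of degree two. The class is large: up to a linear symplectic transformation, it contains every monodromic regular holonomic D-module (Example~\ref{exMonodromic}).

The article is organized as follows. In Section~\ref{secGauss} we characterize pure Gaussian type by a condition which is invariant under $\mathrm{Sp}_{2n}(\C)$. Section~\ref{secBraids} recalls how braids act on Stokes multipliers. In Section~\ref{secFamily} we assemble the symplectic transforms of a module into one connection and show that the growth rates of its solutions vary continuously. Section~\ref{secRH} contains the classification, and the last three sections contain the transformation rules.

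Several ingredients have known models. Deforming Stokes data with the exponents goes back to \cite{JMU}, and the resulting braid actions are studied in \cite{Dub,Boa14}. In one variable, deformations of $C$ occur in \cite[Corollary 4.19]{Sab16}, and the action of $\mathrm{SL}_2(\C)$ on quadratic exponents is central in \cite{Boa12}. Our invariant condition is modelled on the regularity condition of \cite{KK81}. Results related to our classification are the microlocal Riemann--Hilbert correspondence of \cite{CKNS} and the Lefschetz theorem \cite[Theorem 3.23]{Moc26} for good irregular values in dimension at least three. Our existence proof is a version with parameters of the classical passage from regular to irregular singularities by Laplace integrals (cf.\ \cite[Chapter XII]{Mal91}). Minimax Legendre transforms of scalar growth conditions appear in \cite{Hor}.

We now state the results, for a finite set $C$ of invertible symmetric matrices. The transform $\wh M$ of a module $M$ of pure Gaussian type $C$ is of pure Gaussian type $\{-c^{-1}\mid c\in C\}$. Let $v$ be a general vector, $b$ a general symmetric matrix, and $\wh v=-bv$. Theorem~\ref{thmMain} says that \emph{the Stokes multipliers of $\wh M$ along $\wh v$ are obtained from those of $M$ along $v$ by the braid which the points
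\[
-\wh v\cdot(c+\tau b)^{-1}\wh v\qquad(c\in C)
\]
trace as $\tau$ decreases from $+\infty$ to $0$.} The multipliers along one line determine the module, and Theorem~\ref{thmRH} says exactly which multipliers occur. If all $\re c$ are positive definite, Theorem~\ref{thmMinimax} expresses the Stokes filtrations $\wh F$ of $\wh M$ through those of $M$ without any choice:
\[
\wh F_t(w)=\sum_{y\in\R^n}\ \bigcap_{z\in\R^n+iy}F_{t+\re(z\cdot w)}(z).
\]
Finally, Theorem~\ref{thmGeneral} and Corollary~\ref{corGeneral} remove the purity assumption. They apply whenever $M$ and $\wh M$ are connections with exponents of degree at most two, which holds for every holonomic module after a general linear symplectic transformation. We do not describe the topological data of a module in coordinates in which it has finite singularities or exponents of higher degree.

\section{D-modules of pure Gaussian type in several variables}\label{secGauss}

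Let $V=\C^n$, with the bilinear product $z\cdot w$, and let $(z,\zeta)$ be the coordinates on $T^*V$. Let $A=\C[z]\langle\partial\rangle$ be the Weyl algebra, with the Bernstein filtration $A_k$ (all $z_i$ and $\partial_i$ have degree one). Good filtrations and the characteristic variety $\Ch(M)\subset T^*V$ refer to this filtration.

A \emph{connection} is an $A$-module $M$ which is finitely generated, hence projective, over $\C[z]$. Its rank is the dimension of $\Sol(M)=\Hom_A(M,\cO(V))$, where $\cO(V)$ is the space of entire functions. For $s\in\Sol(M)$ we write $\bs=(s(\mu_1),\dots,s(\mu_N))$, where the $\mu_i$ generate $M$ over $\C[z]$. Other generators change $\|\bs(z)\|$ by at most a polynomial factor.

\subsection{Asymptotics along lines}
We use the theorems of Levelt--Turrittin and Hukuhara--Sibuya with parameters. See \cite[\S\S2.3, 2.5]{And} and \cite{Mal96} for (i), and \cite{Mal91,Sab13} for (ii). We write $\mathcal E^\psi$ for the module generated by $e^\psi$.

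\begin{thm}\label{thmClassical}
Let $T$ be a smooth irreducible variety, and consider an integrable algebraic connection on $T\times\C_x$.
\begin{itemize}
\item[(i)] There are a finite extension $\mathbb K$ of $\C(T)$ and an integer $\nu\geq1$ such that, over $\mathbb K((x^{-1/\nu}))$, the connection is a sum $\bigoplus_a\mathcal E^{\psi_a}\otimes R_a$. Here the \emph{exponents} $\psi_a\in x^{1/\nu}\mathbb K[x^{1/\nu}]$ are distinct, and $R_a\ne0$ has a lattice stable under $x\partial_x$ and the derivations of $\mathbb K$.
\item[(ii)] On a dense Zariski open set $W\subset T$, the branches of the $\psi_a$ are holomorphic and the leading coefficients of their differences do not vanish. Locally on $W$, and on a small sector around any direction, the solution space has a grading with pieces of dimension $\operatorname{rk}R_a$ such that
\begin{equation}\label{eqGrowth}
\log\|\bs\|=\max\{\re\psi_a\mid s_a\neq0\}+O(\log|x|)\qquad(x\to\infty)
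\end{equation}
uniformly. If $T$ is a point, one may take any closed sector which contains at most one Stokes direction of each pair of exponents, and none on its edges.
\end{itemize}
\end{thm}

The next lemma lets us recognize exponents from upper bounds.

\begin{lemma}\label{lemDet}
Let $s_1,\dots,s_r$ be a basis of solutions of a connection on $\C_x$, and let $\psi_1,\dots,\psi_r$ be Puiseux polynomials without constant term on an open sector. Suppose that $\log\|\bs_i\|\leq\re\psi_i+O(\log|x|)$ on each ray of the sector, and that the Wronskian in a $\C[x]$-basis is a constant multiple of $e^{\sum\psi_i}$. Then on these rays
\[
\log\Big\|\sum a_i\bs_i\Big\|=\max\{\re\psi_i\mid a_i\neq0\}+O(\log|x|),
\]
and the $\psi_i$ are the exponents, counted with multiplicity.
\end{lemma}
\begin{proof}
The matrix with columns $e^{-\psi_i}\bs_i$ has polynomial growth and constant nonzero determinant. Hence its inverse has polynomial growth, which gives the estimate. The last claim follows by comparison with \eqref{eqGrowth}.
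\end{proof}

\subsection{Lagrangian cones}
A \emph{Lagrangian cone} is a closed algebraic Lagrangian subset $\Lambda\subset T^*V$ which is stable under $(z,\zeta)\mapsto(xz,x\zeta)$ for $x\in\C$. We denote its degree by $m$. On $\Lambda$ we have $\zeta\cdot dz=z\cdot d\zeta$, so the function $\varphi=\frac12z\cdot\zeta$ satisfies $d\varphi=\zeta\cdot dz$.

We call $\Lambda$ \emph{finite} if $\Lambda\cap\{z=0\}=\{0\}$. Then $\Lambda\to V$ is finite of degree $m$. Thus $\varphi$ has $m$ branches $\varphi_j(z)$, homogeneous of degree two, and $\Lambda$ is the closure of the union of the graphs of the $d\varphi_j$. In particular, the branches are distinct. There is a constant $K$ with
\begin{equation}\label{eqK}
|d\varphi_j(z)|\leq K|z|,\qquad|\varphi_j(z)|\leq K|z|^2 .
\end{equation}
Let $\delta(z)$ be the discriminant of the polynomial $\chi(z,\tau)=\prod_j(\tau-\varphi_j(z))$, and set
\[
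C_\Lambda(v)=\{-v\cdot\zeta\mid(v,\zeta)\in\Lambda\}\subset\C,\qquad\Omega_\Lambda=\{\delta\neq0\}=\{v\mid\#C_\Lambda(v)=m\}.
\]
For a connection $M$, let $M_v$ be its pull-back by $\C\to V$, $x\mapsto xv$.

\begin{defi}
Let $\Lambda$ be a finite Lagrangian cone. A connection $M$ is of \emph{pure Gaussian type $\Lambda$} if, for $v$ in a dense Zariski open set, all exponents of $M_v$ are of the form $-\frac c2x^2$ with $c\in C_\Lambda(v)$. We allow multiplicity zero.

For a finite set $C$ of symmetric matrices, \emph{type $C$} means type $\Lambda_C=\bigcup_{c\in C}\{\zeta=-cz\}$. In this case $C_\Lambda(v)=\{v\cdot cv\mid c\in C\}$.
\end{defi}

For $n=1$ this is the notion of \cite{Sab16,Hohl}, except that we do not yet exclude $c=0$. Tensor products of pull-backs of such one-variable modules by any number of linear forms are examples in dimension $n$.

\subsection{An invariant characterization}
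For $p\in\C[z,\zeta]$ homogeneous of degree $k$, let $p^W\in A_k$ be its symmetrization. Any other ordering of the factors differs from $p^W$ by an element of $A_{k-2}$.

\begin{defi}
A finitely generated $A$-module $M$ is \emph{regular along} a Lagrangian cone $\Lambda$ if it has a good filtration such that $p^WM_i\subset M_{i+k-2}$ for all $i,k$ and all homogeneous $p$ of degree $k$ vanishing on $\Lambda$.
\end{defi}

The \emph{exponents} of a connection on $V$ are obtained from Theorem~\ref{thmClassical} in the coordinates $z=x\,(1,u)$, $u\in\C^{n-1}$. They are finite sums of homogeneous algebraic functions of $z$ of positive degrees.

\begin{lemma}\label{lemLattice}
Let $M$ be a connection whose exponents $\psi_a$ have degree at most two, and let $\varphi_a$ be their parts of degree two. Then $\Ch(M)$ is the closure of the union of the graphs of the $d\varphi_a$, and it is a finite Lagrangian cone. If $\psi_a=\varphi_a$ for all $a$, then $M$ is regular along $\Ch(M)$.
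\end{lemma}
\begin{proof}
Let $L$ be the sum of the lattices in Theorem~\ref{thmClassical}(i). We say that elements of $x^iL$ have order at most $i$, and put $M_i=M\cap x^iL$. On the summand with index $a$, the operator $\partial_j$ is multiplication by $\partial_j\psi_a$ plus an operator which lowers the order by at least one. So $A_1M_i\subset M_{i+1}$.

Embed $M$ in a free module $\C[z]^r$ of the same rank. Any two lattices are commensurable, so $M_i$ consists of vectors of degree at most $i+\mathrm{const}$. By noetherianity, $\bigoplus_iM_i$ is finite over the Rees ring of $\C[z]$. Thus $\gr M$ is finite over $\C[z]$. In particular the filtration is good, and $\Ch(M)$ meets $\{z=0\}$ only at the origin.

Let $p$ be homogeneous of degree $k$. On the summand with index $a$, the operator $p^W$ is multiplication by $p(z,d\psi_a)$ plus an operator which raises the order by at most $k-2$. If $p(z,d\varphi_a)=0$ for all $a$, then $p^W$ raises the order by at most $k-1/\nu$, so $p^\nu$ kills $\gr M$. If moreover $\psi_a=\varphi_a$ for all $a$, it raises the order by at most $k-2$. On the other hand, if $p(z,d\varphi_a)\neq0$, then $p^W$ raises the order of every nonzero element of that summand by exactly $k$. Applying powers of $p^W$ to an element of $M$ with a nonzero component there shows that $p$ does not kill $\gr M$. All assertions follow.
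\end{proof}

In particular, every connection whose exponents are homogeneous of degree two is of pure Gaussian type $\Ch(M)$.

\begin{prop}\label{propRegular}
Let $\Lambda$ be a finite Lagrangian cone. A module $M$ is of pure Gaussian type $\Lambda$ if and only if it is regular along $\Lambda$. In this case the condition on the exponents of $M_v$ holds for every $v\in\Omega_\Lambda$.
\end{prop}
\begin{proof}
If $M$ is of pure Gaussian type $\Lambda$, its exponents are among the $\varphi_j$, and Lemma~\ref{lemLattice} applies.

Conversely, let $M$ be regular along $\Lambda$. Then $\gr M$ is supported on $\Lambda$, hence finite over $\C[z]$. So $M$ is a connection, and for large $i$ we have $M_{i+k}=\C[z]_{\leq k}M_i$ for all $k\geq0$. Fix such an $i$ and $v\in\Omega_\Lambda$. Let $L\subset\C((1/x))\otimes M_v$ be the lattice spanned by the image of $M_i$.

The Euler operator $z\cdot\partial$ induces $x\partial_x$. Hence $\Theta=\frac1{2x}\partial_x$ preserves $L$, and it is $\C[[1/x]]$-linear on $L/x^{-2}L$. The polynomial $\chi(z,\frac12z\cdot\zeta)$ is homogeneous of degree $2m$ and vanishes on $\Lambda$. Therefore $\chi(xv,x^2\Theta)$ maps the generators of $L$ into $x^{2m-2}L$. Since $x^{-2k}(x^2\Theta)^k\equiv\Theta^k$ modulo $x^{-2}$, we get $\chi(v,\Theta)=0$ on $L/x^{-2}L$.

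The roots $\varphi_j(v)$ of $\chi(v,\cdot)$ are simple. So in a suitable basis of $L$ the matrix of $x\partial_x$ is $2Dx^2+O(1)$, with $D$ constant and diagonal with entries among the $\varphi_j(v)$. The usual formal splitting by the eigenvalues of $D$ uses a gauge transformation $1+O(x^{-2})$, which preserves this form. Thus the exponents are among the $\varphi_j(v)x^2$.
\end{proof}

\section{Stokes multipliers and braids}\label{secBraids}

In this section $C\subset\C$ is a set of $m$ numbers. A direction $\theta$ is \emph{generic} if the numbers $\re(ce^{2i\theta})$, $c\in C$, are distinct.

\begin{defi}
A \emph{Stokes structure of type $C$} on a finite-dimensional vector space $E$ is a family of functions $h_s\colon\C\to\R$ for $0\ne s\in E$ (with $h_0=-\infty$) with the following property. On a closed sector around each direction there is a grading $E=\bigoplus_{c\in C}E_c$ such that
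\begin{equation}\label{eqSplit}
h_s(x)=\max\{-\re\tfrac c2x^2\mid s_c\neq0\}.
\end{equation}
Morphisms are linear maps $f$ with $h_{f(s)}\leq h_s$ for all $s$.
\end{defi}

This is a Stokes-filtered local system with trivial monodromy. By \eqref{eqGrowth}, the solution space of a connection on the line with exponents $-\frac c2x^2$ carries the Stokes structure $h_s(x)=\lim_{\rho\to+\infty}\rho^{-2}\log\|\bs(\rho x)\|$.

In a generic direction, the subspaces $\{s\mid h_s(x)\leq t\}$ form a flag indexed by $C$. If $\theta$ is generic, a grading $E^k_\bullet$ satisfying \eqref{eqSplit} exists on each of the four quadrants
\[
S_k=\{\theta+(k-1)\tfrac\pi2\leq\arg x\leq\theta+k\tfrac\pi2\},\qquad k\in\Z/4\Z
\]
(see \cite[\S2]{Sab16}, cf.\ \cite[Proposition 5.6]{Hohl}). The two edges of $S_k$ order $C$ in opposite ways. So $E^k_c$ is the intersection of the members with index $c$ of the two edge flags, and $E_\bullet^k$ is the only grading which splits both. Morphisms are the maps which respect the four gradings.

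Suppose that $\theta=0$ is generic, and number $C$ so that $\re c_1<\dots<\re c_m$. Choose graded isomorphisms $\alpha_k\colon\bigoplus_jE^k_{c_j}\to\bigoplus_j\C^{r_j}$. The \emph{Stokes multipliers} are $\sigma_k=\alpha_{k+1}\alpha_k^{-1}$. They are upper block-triangular for odd $k$ and lower block-triangular for even $k$, and $\sigma_4\sigma_3\sigma_2\sigma_1=1$. We consider them up to the changes $\sigma_k\mapsto d_{k+1}\sigma_kd_k^{-1}$ with block-diagonal $d_k$. They then classify Stokes structures. These are the conventions of \cite[\S8]{Hohl}.

Now let $C$ vary in the space $\mathrm{Conf}_m$ of $m$-element subsets of $\C$. A family of Stokes structures on a fixed space $E$ is \emph{continuous} if each $h_s(x)$ is continuous in the parameter.

\begin{lemma}\label{lemCont}
In a continuous family, the four gradings attached to a direction $\theta$ are locally constant wherever $\theta$ is generic. Along any path in $\mathrm{Conf}_m$, a Stokes structure extends uniquely to a continuous family. The result depends only on the homotopy class of the path, and morphisms remain morphisms.
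\end{lemma}
\begin{proof}
At a point $x\ne0$ of an edge, $h_s(x)$ is a continuous selection from the distinct numbers $-\re\frac c2x^2$. So its index is locally constant, and hence so are the edge flags and the gradings. Conversely, keeping the four gradings fixed defines a continuous family as long as $\theta$ stays generic. Thus Stokes structures on $E$ form a covering space of $\mathrm{Conf}_m$, and the assertions follow.
\end{proof}

We call this extension \emph{continuation}. Consider a path at whose ends the direction $0$ is generic. After a homotopy, the real parts cross transversally, one pair at a time. We record a crossing of $c_l$ and $c_{l+1}$, numbered just before the crossing, as $\beta_l$ if $c_{l+1}-c_l$ passes through $i\R_{>0}$, and as $\beta_l^{-1}$ if it passes through $i\R_{<0}$. This gives a braid word, whose letters we apply in the order in which they occur.

Fix $l$, and put $(p,q)=(l,l+1)$ for odd $k$ and $(p,q)=(l+1,l)$ for even $k$. Let $u_k$ and $u_k'$ be the matrices which differ from the identity only in the block $(p,q)$, where
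\[
(u_k)_{pq}=(\sigma_k)_{pp}^{-1}(\sigma_k)_{pq},\qquad(u'_k)_{pq}=(\sigma_k)_{pq}(\sigma_k)_{qq}^{-1}.
\]
Let $\Pi$ exchange the summands with indices $l$ and $l+1$.

\begin{prop}\label{propBraid}
Continuation acts on Stokes multipliers by
\begin{equation}\label{eqBraid}
(\beta_l\sigma)_k=\Pi\,u_{k+1}\sigma_ku_k^{-1}\,\Pi^{-1},\qquad(\beta_l^{-1}\sigma)_k=\Pi\,(u'_k)^{-1}\sigma_ku'_{k-1}\,\Pi^{-1}.
\end{equation}
\end{prop}
\begin{proof}
For $\beta_l$, a Stokes direction of the pair crosses $0$ from above. For small $\eps>0$, the gradings attached to the direction $-\eps$ are given by the $\alpha_k$ throughout the crossing. So just afterwards $\alpha_k$ splits the flag at $(k-1)\frac\pi2$, and $\alpha_{k+1}$ splits the flag at $k\frac\pi2$.

The orders on these edges have changed only by the exchange of $l$ and $l+1$. The matrix $u_k$ is triangular for the new order at $(k-1)\frac\pi2$. The matrix $\sigma_ku_k^{-1}$ has zero block $(p,q)$, so it is triangular for the new order at $k\frac\pi2$. Hence $u_k\alpha_k$ splits both flags, and we may take $\Pi u_k\alpha_k$ as the new isomorphisms.

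For $\beta_l^{-1}$, the same argument with the direction $+\eps$ gives the new isomorphisms $\Pi(u'_{k-1})^{-1}\alpha_k$.
\end{proof}

A vector $v\in\Omega_\Lambda\setminus\{0\}$ is \emph{generic} if the elements of $C_\Lambda(v)$ have distinct real parts. For $M$ of pure Gaussian type $\Lambda$, we then write $\sigma(M,v)$ for the Stokes multipliers of $M_v$.

\section{Deformation along the symplectic group}\label{secFamily}

The group $G=\mathrm{Sp}(T^*V)$ acts on linear functions by $g(\ell)=\ell\circ g^{-1}$, and hence on $A$ by filtered automorphisms. Let $gM$ be the space $M$ on which $a\in A$ acts as $g^{-1}(a)$. Then $\Ch(gM)=g\Ch(M)$. Symmetrization is $G$-equivariant, so $gM$ is regular along $g\Lambda$ if $M$ is regular along $\Lambda$.

An element $X$ of the Lie algebra of $G$ acts on $A$ as $[H_X,\cdot\,]$, where $H_X=q_X^W$ for a quadratic form $q_X$, and $[H_X,H_{X'}]=H_{[X,X']}$. Its flow on $T^*V$ is $\dot z=-\partial_\zeta q_X$, $\dot\zeta=\partial_zq_X$. We write $R_X$ for the vector field on $G$ with flow $g\mapsto e^{tX}g$.

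Let $\Lambda$ be an algebraic cone of dimension $n$ containing $\Ch(M)$, and put
\[
U=\{g\in G\mid g\Lambda\cap\{z=0\}=\{0\}\}.
\]
This set is Zariski open. It is nonempty by a dimension count, since $G$ is transitive on $\PP^{2n-1}$ and $2(n-1)<2n-1$.

\begin{lemma}\label{lemFamily}
There is an integrable algebraic connection $\cM$ on $U\times V$ with underlying module $\cO_U\otimes M$, whose restriction to $\{g\}\times V$ is $gM$. Every $\mu\in M$ satisfies $\nabla_{R_X}\mu=H_X\cdot\mu$. For large $i$, a basis of $M_i$ generates $\cM$, and for these generators every solution satisfies
\begin{equation}\label{eqEstimate}
\|d_z\bs\|\leq K'(1+|z|)\|\bs\|,\qquad\|R_X\bs\|\leq K'(1+|z|)^2\|\bs\|,
\end{equation}
with $K'$ locally uniform in $g$.
\end{lemma}
\begin{proof}
View sections of $\cO_U\otimes M$ as functions $\mu(g)$, and put
\[
(a\cdot\mu)(g)=g^{-1}(a)\mu(g),\qquad\nabla_{R_X}\mu=R_X\mu+H_X\cdot\mu .
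\]
As operators, $[R_X,a]=-[H_X,a]$, so $\nabla_{R_X}$ commutes with $A$. It follows that
\[
[\nabla_{R_X},\nabla_{R_{X'}}]=[R_X,R_{X'}]-[H_X,H_{X'}]=-\nabla_{R_{[X,X']}},
\]
which is integrability because $[R_X,R_{X'}]=-R_{[X,X']}$.

The quotient of $\cO_U\otimes\gr M$ by the $z_j$, for this action, is supported on $U\times\{0\}$. So it vanishes in large degrees. Hence for large $i$ and all $k\geq0$ we have $\cO_U\otimes M_{i+k}=\cO_U[z]_{\leq k}\cdot M_i$. This proves coherence over $\cO_{U\times V}$. The cases $k=1$ and $k=2$ give \eqref{eqEstimate}.
\end{proof}

If $\Lambda$ is Lagrangian, put $P=\{(g,v)\mid g\in U,\ v\in\Omega_{g\Lambda}\}$. Then $(g,v)\mapsto C_{g\Lambda}(v)$ is a continuous map $P\to\mathrm{Conf}_m$.

\begin{thm}\label{thmFamily}
Let $M$ be regular along a Lagrangian cone $\Lambda$, and let $s\ne0$ be a solution of $\cM$ over a ball $B\subset U$. As $\rho\to+\infty$, the functions $\rho^{-2}\log\|\bs(g,\rho z)\|$ converge locally uniformly on $B\times V$. Consequently, along any path in $P$ the Stokes structures of the modules $(gM)_v$ are related by continuation.
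\end{thm}
\begin{proof}
By \eqref{eqEstimate}, these functions are locally Lipschitz in $(g,z)$, uniformly in $\rho\geq1$. For $(g,v)\in P$, apply Proposition~\ref{propRegular} to $gM$. It shows that they converge on $\{g\}\times\C v$ to the functions $h_s$ of a Stokes structure of type $C_{g\Lambda}(v)$. Since $P$ is dense, equicontinuity gives locally uniform convergence everywhere, with a continuous limit. So these Stokes structures form a continuous family, and Lemma~\ref{lemCont} applies.
\end{proof}

In particular, each nonzero solution of a module of pure Gaussian type has a continuous growth rate $h_s\colon V\to\R$, with
\begin{equation}\label{eqUniform}
\log\|\bs(z)\|=h_s(z)+o(|z|^2).
\end{equation}

\begin{ex}\label{exMonodromic}
Let $M$ be regular holonomic in the usual sense and monodromic, so that $M$ is the sum of the generalized eigenspaces $M^\lambda$ of $z\cdot\partial$. Its usual characteristic variety $\Lambda$ is bihomogeneous, hence a Lagrangian cone. By \cite[Corollary 5.1.11]{KK81}, applied on $\PP^n$, there is a filtration $F$, good for the order filtration, such that the ideal of $\Lambda$ kills $\gr^FM$. In particular, $z\cdot\partial$ preserves each $F_iM$. Then
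\[
M_k=\sum_{2i+\re\lambda\leq k}F_iM\cap M^\lambda
\]
is a good Bernstein filtration. If $p$ has bidegree $(a,b)$ and vanishes on $\Lambda$, then $p^W$ raises $2i+\re\lambda$ by at most $2(b-1)+a-b=a+b-2$. So $M$ is regular along $\Lambda$, and $gM$ is of pure Gaussian type for all $g\in U$.
\end{ex}

\section{A Riemann--Hilbert correspondence}\label{secRH}

Fix a finite Lagrangian cone $\Lambda$ and a nonzero vector $v\in\Omega=\Omega_\Lambda$. A Stokes structure of type $C_\Lambda(v)$ on $E$ is \emph{invariant} if, for every loop $\gamma$ in $\Omega$ based at $v$, continuation along $C_\Lambda(\gamma)$ returns the same functions $h_s$. By the proof of Proposition~\ref{propBraid}, for generic $v$ this says that the four resulting changes of the $\alpha_k$ are block-diagonal. It suffices to check finitely many generators of $\pi_1(\Omega,v)$.

\begin{thm}\label{thmRH}
The functor $M\mapsto\Sol(M_v)$ is an anti-equivalence from modules of pure Gaussian type $\Lambda$ to invariant Stokes structures of type $C_\Lambda(v)$.
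\end{thm}

For $n=1$ invariance is automatic, and this is \cite[Corollary 8.4]{Hohl}. For $n\geq2$, the point is that no further condition arises from the locus $\{\delta=0\}$ where exponents collide.

\begin{lemma}\label{lemH}
An invariant Stokes structure defines continuous functions $h_s\colon V\to\R$ with the following properties.
\begin{itemize}
\item[(a)] For $z\in\Omega$, the functions $x\mapsto h_s(xz)$ form its continuation to $z$.
\item[(b)] Near each point of $\Omega$ there is a grading with $h_s=\max\{\re\varphi_j\mid s_j\neq0\}$.
\item[(c)] $|h_s(z)-h_s(z')|\leq K\max(|z|,|z'|)\,|z-z'|$.
\item[(d)] The $h_s$ are semialgebraic, and only finitely many of them are distinct.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h^z_s$ be the continuation to $z\in\Omega$, and put $h_s(z)=h_s^z(1)$. As $x$ varies in $\C^\times$, the functions $h^z_s(x\,\cdot\,)$ form a continuous family of type $C_\Lambda(xz)$. Uniqueness of continuation gives (a). Lemma~\ref{lemCont}, for a quadrant containing $1$ in its interior, gives (b).

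By (b) and \eqref{eqK}, the bound (c) holds on segments contained in $\Omega$. These are dense among all segments, because $V\setminus\Omega$ has real codimension at least two. So $h_s$ extends continuously to $V$ and satisfies (c).

Finally, the generic vectors form a dense semialgebraic set. On each of its finitely many components, $h_s$ is the $j$-th largest of the numbers $\re\varphi_i$ for a fixed $j$. This gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRH}]
We identify $\Sol(M_v)$ with $\Sol(M)$. Its Stokes structure is invariant by Theorem~\ref{thmFamily}.

\emph{Step 1: full faithfulness.} A linear map $\Sol(M')\to\Sol(M)$ is the same as a morphism of the analytic connections. After writing $M$ and $M'$ as direct summands of free modules, it is a matrix of entire functions. If this matrix is polynomial, the map is a morphism of Stokes structures.

Conversely, a morphism of Stokes structures at $v$ is one at every $z\in\Omega$, by Lemma~\ref{lemCont}. By \eqref{eqGrowth} and Liouville's theorem, the matrix is then polynomial on each line $\C z$ with $z\in\Omega$. If it had infinitely many nonzero homogeneous components, some $z\in\Omega$ would lie outside all their zero sets. So it is polynomial.

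\emph{Step 2: a candidate.} Given an invariant Stokes structure on $E$, let $M$ be the space of linear maps $f\colon E\to\cO(V)$ such that each $f(s)$ satisfies a bound
\begin{equation}\label{eqBound}
|f(s)(z)|\leq\mathrm{const}\cdot(1+|z|)^Ne^{h_s(z)} .
\end{equation}
It is an $A$-module, by Lemma~\ref{lemH}(c) and Cauchy's estimate on balls of radius $(1+|z|)^{-1}$. Steps 3 and 4 prove:
\begin{equation}\label{eqEnough}
\text{for every $s\neq0$ there is $f\in M$ with $f(s)\neq0$.}
\end{equation}

\emph{Step 3: elements of $M$.} Let $Y=\{(z,\tau)\in V\times\C\mid\delta(z)\chi(z,\tau)\neq0\}$, a smooth affine variety. On $Y\times\{|x|=1\}$, let $\cF$ be the subsheaf of the constant sheaf $E$ with stalks
\[
\{s\mid h_s(xz)<\re(x^2\tau)\}.
\]
By Lemma~\ref{lemH}(b), it is locally a direct sum of constant sheaves on the open sets $\{\re x^2(\tau-\varphi_j(z))>0\}$, extended by zero. Their boundaries are smooth and transversal to the fibres of the projection $\pi$ to $Y$. So no nonzero covector in the microsupport of $\cF$ vanishes on the fibres. Since $\pi$ is proper, $\cL=R^1\pi_*\cF$ is a local system of finite rank \cite[Propositions 5.4.4 and 5.4.5]{KS90}.

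Where $\re\tau>h_s(z)$, the vector $s$ is a section of $\cF$ on a small arc around $x=1$. The generator of $H^1_c$ of this arc then gives a section $[s]$ of $\cL$, linear in $s$. Transport along horizontal lines in the $\tau$-plane extends it to $D_s\cap Y$, where
\[
D_s=\{(z,\tau)\in V\times\C\mid\re\tau>h_s(z)\ \text{ or }\ |\im\tau|>K|z|^2\}.
\]

By Deligne's existence theorem \cite[II, \S\S2, 4 and 5]{Del70}, the bundle $\mathcal Hom(\cL,\cO_Y^{\mathrm{an}})$ is generated by global sections $\eta$ of moderate growth. For such an $\eta$ and a section $\lambda$ of $\cL$ on an open semialgebraic set, $\eta(\lambda)$ is bounded by a polynomial in $|z|$, $|\tau|$ and $|\delta\chi|^{-1}$.

Multiply $\eta$ by a high power of $\delta\chi$. Then $\eta_s=\eta([s])$ has polynomial growth in $(z,\tau)$, and it extends holomorphically to $D_s$ by Riemann's theorem. One power suffices for all $s$: by Lemma~\ref{lemH}(d) there are finitely many spaces $\{s'\mid h_{s'}\leq h_s\}$, and it is enough to treat a basis of each. The sections $\eta$ with this stronger growth property still generate the bundle. For them we put
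\[
f_\eta(s)(z)=\int_\Gamma e^\tau\eta_s(z,\tau)\,d\tau,
\]
where $\Gamma$ is the boundary of the half-strip $\{\re\tau<h_s(z)+1,\ |\im\tau|<K|z|^2+1\}$. Enlarging the half-strip does not change the integral. So $f_\eta(s)$ is entire in $z$ and linear in $s$. Estimating on $\Gamma$ gives \eqref{eqBound}. Thus $f_\eta\in M$.

\emph{Step 4: proof of \eqref{eqEnough}.} Suppose that $f_\eta(s)=0$ for all $\eta$, and fix $z\in\Omega$. The function $I(u)=\int_\Gamma e^{u\tau}\eta_s\,d\tau$ is holomorphic for $\re u>0$. Applying the assumption to the sections $\tau^k\eta$ shows that all derivatives of $I$ vanish at $u=1$. So $I=0$.

For $\tau_0$ to the right of $\Gamma$, integrating $e^{-u\tau_0}I(u)$ over $u\geq1$ gives
\[
\int_\Gamma\frac{e^{\tau-\tau_0}}{\tau-\tau_0}\,\eta_s(z,\tau)\,d\tau=0 .
\]
By Cauchy's formula, the same integral over the boundary of a larger half-strip containing $\tau_0$ equals $2\pi i\,\eta_s(z,\tau_0)$. Hence $\eta_s(z,\cdot)$ extends to an entire function. As this holds for all $\eta$, the class $[s]$ is invariant under the monodromy along a large circle in the $\tau$-plane.

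On this circle the stalks of $\cF$ vanish at the two points $x$ with $x^2\tau\in\R_{<0}$. So $\cF$ maps to the constant sheaf $E$ on the two complementary open arcs, extended by zero. This gives a morphism from $\cL$ to a local system with fibre $E\oplus E$, whose monodromy exchanges the summands. It sends $[s]$ to $(s,0)$. Hence $s=0$.

\emph{Step 5: conclusion.} Let $r=\dim E$, and let $r_j$ be the dimensions of the pieces in Lemma~\ref{lemH}(b). The function $\Phi=\sum r_j\varphi_j$ is single-valued on $\Omega$, hence a quadratic form by \eqref{eqK}.

For $f_1,\dots,f_r\in M$ and a basis $(s_b)$ of $E$, the entire function $e^{-\Phi}\det(f_a(s_b))$ is a polynomial. Indeed, on each of the finitely many components of the set of generic vectors we may pass to a basis adapted to the flag and apply \eqref{eqBound}.

Since $M$ is stable under derivatives, \eqref{eqEnough} shows that the functionals $s\mapsto f(s)(0)$ span $E^*$. So we can choose the $f_a$ such that this polynomial $\Delta$ is nonzero at $0$. Cramer's rule gives $M\subset\Delta^{-1}\bigoplus_a\C[z]f_a$. Hence $M$ is a connection of rank $r$, and evaluation identifies $E$ with $\Sol(M)$.

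For $z\in\Omega$, the Wronskian of $M_z$ has no zeros and is a rational multiple of $e^{\Phi(xz)}$. So it is a constant multiple. Apply Lemma~\ref{lemDet} and \eqref{eqBound} to a graded basis on each quadrant. This shows that $M$ is of pure Gaussian type $\Lambda$ and has the given Stokes structure.
\end{proof}

\begin{ex}\label{exTwo}
Let $C=\{c,d\}$. The braid of a loop is $\beta_1^{2k}$, where $k$ is the winding number of $z\cdot(d-c)z$, and $\beta_1^2$ replaces the grading $E^j$ by $E^{j+2}$. If $d-c$ has rank one, then $k$ is always even, and every Stokes structure is invariant. Otherwise $k=1$ occurs. Invariance then forces the four gradings to coincide, so every module of type $C$ is a direct sum of rank one modules.
\end{ex}

\section{Arbitrary parameters}\label{secMain}

\subsection{Main statement}
The Fourier--Laplace transform $\wh M$ is the space $M$ with $w_j$ acting as $\partial_{z_j}$ and $\partial_{w_j}$ acting as $-z_j$. Thus $\wh M=JM$, where $J(z,\zeta)=(\zeta,-z)$.

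We call $\Lambda$ \emph{nondegenerate} if both $\Lambda$ and $\wh\Lambda=J\Lambda$ are finite. For $\Lambda_C$ this means that all $c\in C$ are invertible, and then $\wh\Lambda$ belongs to $\wh C=\{-c^{-1}\mid c\in C\}$. The condition cannot be avoided: by Lemma~\ref{lemLattice}, if $M$ and $\wh M$ are both of pure Gaussian type, then $\Ch(M)$ is nondegenerate.

Let $\Lambda$ be nondegenerate. For $v\in V$ and an invertible symmetric matrix $b$, put
\[
\wh v=-bv,\qquad C_\tau=\{\wh v\cdot z\mid(z,\wh v+\tau bz)\in\Lambda\}\quad(\tau\geq0).
\]
Note that $C_0=C_{\wh\Lambda}(\wh v)$. For $\Lambda=\Lambda_C$ we have $C_\tau=\{-\wh v\cdot(c+\tau b)^{-1}\wh v\mid c\in C\}$.

\begin{defi}
The pair $(v,b)$ is \emph{admissible} if $v$ is generic for $\Lambda$, $\wh v$ is generic for $\wh\Lambda$, and for all $\tau\geq0$ we have $\Lambda\cap\{\zeta=\tau bz\}=\{0\}$ and $\#C_\tau=m$. We then denote by $\beta(v,b)$ the braid traced by $C_\tau$ as $\tau$ decreases from a large value to $0$.
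\end{defi}

\begin{thm}\label{thmMain}
Let $\Lambda\subset T^*\C^n$ be a nondegenerate Lagrangian cone, and let $M$ be of pure Gaussian type $\Lambda$.
\begin{itemize}
\item[(i)] $\wh M$ is of pure Gaussian type $\wh\Lambda$ and has the same rank as $M$. For $\Lambda=\Lambda_C$, the multiplicity of $-c^{-1}$ in $\wh M$ equals that of $c$ in $M$.
\item[(ii)] The admissible pairs contain a dense open set, and for each admissible pair
\[
\sigma(\wh M,\wh v)=\beta(v,b)\,\sigma(M,v),
\]
where the braid acts by \eqref{eqBraid}. These matrices determine $\wh M$.
\end{itemize}
\end{thm}

Any two nonzero vectors are related by $\wh v=-bv$ for some symmetric $b$, and the multipliers are locally constant at generic vectors. So, after a small perturbation, the theorem applies to any prescribed generic $v$ and $\wh v$.

\begin{proof}
By Proposition~\ref{propRegular}, $M$ is regular along $\Lambda$. So $\wh M$ is regular along $\wh\Lambda$, hence of pure Gaussian type $\wh\Lambda$.

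Consider the pairs $(b',w)$, with $b'$ symmetric, such that $\Lambda\cap\{\zeta=b'z\}=\{0\}$ and $w\cdot z$ takes $m$ values on $\{z\mid(z,w+b'z)\in\Lambda\}$. They form a Zariski open set, which contains $\{0\}\times\Omega_{\wh\Lambda}$. Its complement has real codimension at least two. Hence the pairs $(b,w)$ for which $(\tau b,w)$ lies in the complement for some $\tau>0$ form a semialgebraic set of real codimension at least one. This proves the assertion on admissible pairs.

Let $(v,b)$ be admissible. For $0\leq t\leq\frac\pi2$ define $g_t\in G$ by
\begin{equation}\label{eqPath}
g_t(z,\zeta)=(z\cos t-b^{-1}\zeta\sin t,\ bz\sin t+\zeta\cos t).
\end{equation}
Then $g_0M=M$, and $g_{\pi/2}M$ is the pull-back of $\wh M$ by $z\mapsto-bz$. So $(g_{\pi/2}M)_v=\wh M_{\wh v}$.

Let $t>0$ and $\tau=\cot t$. The cone $g_t\Lambda$ is finite because $\Lambda\cap\{\zeta=\tau bz\}=\{0\}$. Write a point of $\Lambda$ as $(z,\zeta)/\sin t$, with $(z,\zeta)\in\Lambda$. Its image under $g_t$ is $(\tau z-b^{-1}\zeta,\ bz+\tau\zeta)$. This lies over $v$ exactly when $\zeta=\wh v+\tau bz$, and its second component is then $(1+\tau^2)bz+\tau\wh v$. Therefore
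\[
C_{g_t\Lambda}(v)=(1+\tau^2)\,C_\tau-\tau\,v\cdot\wh v .
\]
So $(g_t,v)$ is a path in $P$. Translations and positive dilations do not affect the crossings, and there are no crossings for small $t$ because $v$ is generic. Hence the braid of this path is $\beta(v,b)$.

Theorem~\ref{thmFamily} and Proposition~\ref{propBraid} now give the formula in (ii). Continuation preserves the multiplicity along each strand, which gives the rest of (i). The last assertion follows from Theorem~\ref{thmRH}.
\end{proof}

\subsection{Some special cases}
\begin{cor}
If the real parts of the points of $C_\tau$ are distinct for all $\tau\geq0$, then $\sigma(\wh M,\wh v)=\sigma(M,v)$.
\end{cor}

This contains the theorems of Sabbah and Hohl. Let $n=1$, $b=e^{i\alpha}$ and $v=e^{i\theta_0}$ with $\theta_0=-\alpha/2$. Then $\wh v=e^{i(\pi-\theta_0)}$, and $C_\tau$ consists of the points $-1/(c'+\tau)$, where $c'=e^{-i\alpha}c$.

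If all parameters have argument $\alpha$, these points are real and distinct. This gives \cite[Theorem 4.2]{Sab16} in the form \cite[Corollary 10.2]{Hohl}. If $C=\{c,d\}$, $\alpha=\arg c$ and $\re(d/c)>1$, then
\[
\re\Big(\frac1{c'+\tau}-\frac1{d'+\tau}\Big)=\frac{|d'-c'|^2+(c'+\tau)\re(d'-c')}{(c'+\tau)\,|d'+\tau|^2}>0 .
\]
The hypothesis of \cite[Theorem 11.2]{Hohl} reads $0\leq\arg c\leq\arg(d-c)<\frac\pi2$, and it implies $\re(d/c)>1$.

In dimension $n$, take $C=\{c,d\}$ with $d=c+\ell\ell^{\mathsf T}$, as in Example~\ref{exTwo}. The difference of the two points of $C_\tau$ is
\[
\frac{\big(\ell\cdot(c+\tau b)^{-1}\wh v\big)^2}{1+\ell\cdot(c+\tau b)^{-1}\ell}.
\]
So $\beta(v,b)=\beta_1^k$, where $k$ counts the passages of this function through $i\R$, with positive sign for the counterclockwise ones.

\section{Parameters with positive real part}\label{secMinimax}

Let $C$ be a finite set of symmetric matrices with positive definite real parts. Then each $c$ is invertible, and $\re c^{-1}$ is positive definite too. Let $M$ be of pure Gaussian type $C$, with multiplicities $r_c$.

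By \eqref{eqUniform}, solutions have Gaussian decay on $\R^n+iy$, locally uniformly in $y$. So
\[
\wh s(\mu)(w)=\int_{\R^n+iy}e^{-z\cdot w}s(\mu)(z)\,dz\qquad(\mu\in M)
\]
is independent of $y$ and defines a solution of $\wh M$. The map $s\mapsto\wh s$ is injective by Fourier inversion, hence bijective by Theorem~\ref{thmMain}(i). We use it to identify both solution spaces with one space $E$. Write $h_s$ and $\wh h_s$ for the two growth rates. The Stokes filtrations are
\[
F_t(z)=\{s\mid h_s(z)\leq t\},\qquad\wh F_t(w)=\{s\mid\wh h_s(w)\leq t\}.
\]

\begin{thm}\label{thmMinimax}
For all $w\in\C^n$ and $t\in\R$,
\[
\wh F_t(w)=\sum_{y\in\R^n}\ \bigcap_{z\in\R^n+iy}F_{t+\re(z\cdot w)}(z).
\]
It suffices to sum over the finitely many values $y=-\im(c^{-1}w)$, $c\in C$.
\end{thm}
\begin{proof}
Write $w=\xi+i\eta_0$ and $\kappa_c(w)=\frac12\re(w\cdot c^{-1}w)$. The functions $\eta\mapsto\kappa_c(\xi+i\eta)$ are strictly concave quadratic polynomials, and $\wh h_s$ is a continuous selection from the $\kappa_c$.

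\emph{Step 1: a Plancherel identity.} Use a finite set which generates both $M$ over $\C[z]$ and $\wh M$ over $\C[w]$. Plancherel's formula gives
\[
\int_{\R^n}e^{-2y\cdot\eta}\|\wh\bs(\xi+i\eta)\|^2d\eta=(2\pi)^n\int_{\R^n}e^{-2x\cdot\xi}\|\bs(x+iy)\|^2dx .
\]
Replace $(\xi,y)$ by $\rho(\xi,y)$, rescale the variables of integration, and let $\rho\to\infty$. By \eqref{eqUniform} and Laplace's method,
\[
\max_\eta\big(\wh h_s(\xi+i\eta)-y\cdot\eta\big)=\max_x\big(h_s(x+iy)-x\cdot\xi\big).
\]
Adding $y\cdot\eta_0$ yields
\begin{equation}\label{eqPlancherel}
H_y(s):=\max_\eta\big(\wh h_s(\xi+i\eta)-y\cdot(\eta-\eta_0)\big)=\max_{z\in\R^n+iy}\big(h_s(z)-\re(z\cdot w)\big).
\end{equation}
So the summand with index $y$ in the theorem is $\{H_y\leq t\}$. Taking $\eta=\eta_0$ shows that it lies in $\wh F_t(w)$.

\emph{Step 2: where the maximum is attained.} For $d\in C$, let $t_d$ be the maximum of $\kappa_d(\xi+i\eta)-y\cdot(\eta-\eta_0)$, attained at $\eta_d$. Let $s\neq0$, and let $\eta_*$ be a maximum point of the function $k(\eta)$ on the left of \eqref{eqPlancherel}. We claim that $\eta_*=\eta_d$ and $H_y(s)=t_d$ for some $d$.

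By Lemma~\ref{lemH}(b), for large $N$ the function $\wh h_s+N|\cdot|^2$ is convex on all segments in $\Omega_{\wh\Lambda}$. By density and continuity it is convex everywhere. Therefore $k(\eta_*+e)+k(\eta_*-e)\geq2k(\eta_*)-2N|e|^2$, and so
\[
0\geq k(\eta_*+e)-k(\eta_*)\geq-2N|e|^2 .
\]
Choose $e$ not orthogonal to any nonzero vector among the $\nabla_\eta\kappa_d(\xi+i\eta_*)-y$. For some $d$, we have $\wh h_s=\kappa_d$ along a sequence $\eta_*+\eps_je$ with $\eps_j\downarrow0$, and hence also at $\eta_*$. By the last inequality, $\nabla_\eta\kappa_d-y$ is orthogonal to $e$ at $\eta_*$, so it vanishes there. This proves the claim.

\emph{Step 3: general $w$.} For $c\in C$, take $y=\nabla_\eta\kappa_c(w)=-\im(c^{-1}w)$. Then $\eta_c=\eta_0$ and $t_c=\kappa_c(w)$. Put $E_c(w)=\{H_y\leq t_c\}$.

For a dense set of $w$ the following holds for every $c$: the $t_d$ are distinct, and all vectors $\xi+i\eta_d$ are generic. Indeed, for general $\xi$ the functions $\kappa_d(\xi+i\,\cdot\,)$ are distinct, hence so are their Legendre transforms, and $\eta_0\mapsto y\mapsto\eta_d$ are affine isomorphisms.

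For such $w$, Step 2 shows that $H_y$ takes only the values $t_d$ on $E\setminus\{0\}$, and that $H_y(s)=t_d$ implies $\wh h_s=\kappa_d$ at $\xi+i\eta_d$. So the natural map from $\{H_y\leq t_d\}/\{H_y<t_d\}$ to the graded piece with index $d$ of $\wh F(\xi+i\eta_d)$ is injective. The target has dimension $r_d$. Since $\sum r_d=\dim E$, all these maps are bijective.

For $d=c$, this says that $E_c(w)$ surjects onto the graded piece with index $c$ of $\wh F(w)$. Hence
\begin{equation}\label{eqSum}
\wh F_t(w)=\sum_{\kappa_c(w)\leq t}E_c(w).
\end{equation}

\emph{Step 4: all $w$.} Choose $w_j\to w$ for which \eqref{eqSum} holds. By Lemma~\ref{lemH}(d), we may assume that $E_c(w_j)$ is independent of $j$. By continuity it is contained in $E_c(w)$. Choose $t'>t$ such that no $\kappa_c(w)$ lies in $(t,t']$. Any $s\in\wh F_t(w)$ lies in $\wh F_{t'}(w_j)$ for large $j$, hence in the sum of the $E_c(w)$ with $\kappa_c(w)\leq t$. Together with Step 1, this proves the theorem.
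\end{proof}

\section{Exponents with terms of lower order}\label{secGeneral}

Now let $M\neq0$ be any holonomic $A$-module, and let $\Lambda=\Ch(M)$. For $g\in U$, the module $gM$ is a connection with exponents of degree at most two, by Lemma~\ref{lemFamily}. By Lemma~\ref{lemLattice}, this property characterizes $U$, and $\Lambda$ is a Lagrangian cone. The exponents may now be ramified, and their differences may have several degrees.

\subsection{Transforms of exponents}
Let $\psi=\varphi+\sum_{0<d<2}\psi_d$ be a finite sum of germs of homogeneous holomorphic functions, of degrees $2$ and $d\in\frac1\nu\Z$. Suppose that $g\in G$ maps the graph of $d\varphi$ to the graph of a holomorphic germ.

Put $\psi^\eps=\varphi+\sum\eps^{\nu(2-d)}\psi_d$. For small $\eps$, the equations
\begin{equation}\label{eqLegendre}
(z',\zeta')=g(z,\zeta),\qquad\zeta=d\psi^\eps(z),\qquad\psi'(z')=\psi^\eps(z)+\tfrac12(z'\cdot\zeta'-z\cdot\zeta)
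\end{equation}
define a function $\psi'$, holomorphic in $(z',\eps)$, with $d\psi'=\zeta'\cdot dz'$. Its coefficient of $\eps^k$ is homogeneous of degree $2-k/\nu$. We let $g\psi$ be the sum of the coefficients of positive degree. For $g=J$ this is the Legendre transform.

Suppose that $\psi^\eps$ depends on a further parameter. Since $\zeta\cdot dz-z\cdot d\zeta$ is $G$-invariant, the derivative of $\psi'$ in this parameter at $z'$ equals that of $\psi^\eps$ at $z$. Interpolating linearly between two exponents, we obtain:
\begin{itemize}
\item[($*$)] If $\psi_1-\psi_2$ has leading term $f$ of degree less than two, then $g\psi_1-g\psi_2$ has leading term $f$, regarded as a function on the graph of $d\varphi$.
\end{itemize}
The same argument shows that discarded terms never affect terms of positive degree. So $g'(g\psi)=(g'g)\psi$.

\subsection{Transport of Stokes flags}
A point $(g,v)$ is now called \emph{generic} if the leading terms of all differences of exponents of $gM$ have nonzero real part at $v$. Growth along the ray $\R_{>0}v$ then defines the \emph{Stokes flag} in $\Sol(gM)$, indexed by the exponents.

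\begin{thm}\label{thmGeneral}
There is a dense Zariski open cone $\Lambda^\circ\subset\Lambda$ with the following property. Let $P^\circ\subset P$ consist of the $(g,v)$ such that all points of $g\Lambda$ over $v$ lie in $g\Lambda^\circ$. This open set meets $\{g\}\times V$ for every $g\in U$, and:
\begin{itemize}
\item[(i)] For $g,g'\in U$, the exponents of $g'M$ are the $g'g^{-1}\psi$, where $\psi$ runs through the exponents of $gM$, with the same multiplicities. On $P^\circ$ the exponents are holomorphic, they restrict to the exponents of $(gM)_v$, and the leading terms of their differences do not vanish.
\item[(ii)] In the local system of solutions of $\cM$, the Stokes flag is locally constant on the set of generic points of $P^\circ$.
\end{itemize}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thmClassical} to $\cM$, with $z=x\,(1,u)$ and parameters $(g,u)$. We obtain exponents $\psi_a(g,z)$ and a dense Zariski open set $W\subset P$, stable under scaling of $v$, on which part (ii) of that theorem holds. The difficulty is that $W$ might miss $\{g\}\times V$ for the values of $g$ which interest us.

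Every $\mu\in M$ is killed by $\nabla_{R_X}-H_X$, and some $\mu$ has a nonzero component in the summand with index $a$. On that summand, the operator is multiplication by $R_X\psi_a-q_X(z,d\psi_a)$ plus an operator which does not raise the order. It would be injective if this function had positive degree. Hence
\[
R_X\psi_a\equiv q_X(z,d\psi_a)\quad\text{modulo terms of degree at most }0 .
\]
Fix $(g_0,v_0)\in W$. Differentiating \eqref{eqLegendre} shows that the functions $gg_0^{-1}\psi_a(g_0,\cdot)$ satisfy the same Hamilton--Jacobi equation. Along $e^{tX}g_0$, this equation determines all $t$-derivatives at $t=0$ from the initial value. So $\psi_a(g,\cdot)=gg_0^{-1}\psi_a(g_0,\cdot)$ near $(g_0,v_0)$.

Let $g_0\Lambda^\circ$ be the part of $g_0\Lambda$ over $\{v\mid(g_0,v)\in W\}$. The complement of $\Lambda^\circ$ has dimension less than $n$, so $P^\circ$ meets every $\{g\}\times V$. By Lemma~\ref{lemLattice}, each point of $g_0\Lambda^\circ$ carries finitely many germs of exponents of $g_0M$, namely those whose quadratic part defines that sheet. Over $P^\circ$, their transforms by $gg_0^{-1}$ form a finite covering by holomorphic germs. The leading terms of their differences do not vanish, by ($*$) and because $P^\circ\subset P$. By analytic continuation, these germs agree with the $\psi_a$, with multiplicities, on the connected set $P^\circ\cap W$.

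Take a small ball $B\subset P^\circ$ on which these leading terms have nonzero real parts. The set $B\cap W$ is connected, so the Stokes flag is constant on it by \eqref{eqGrowth}. Choose a basis $(s_i)$ adapted to this flag, with exponents $\psi_i$. Any point of $B$ is the centre of a small analytic disc in $B$ with boundary in $W$. On the boundary,
\[
e^{-\psi_i(g,\rho v)}\,\bs_i(g,\rho v)=O(\rho^N)
\]
uniformly. By the maximum principle, the same bound holds at the centre.

The logarithmic $x$-derivative of the Wronskian of $(gM)_v$ is a polynomial in $x$ which depends holomorphically on $(g,v)$. It equals $\partial_x\sum\psi_i(g,xv)$ on $B\cap W$, hence on $B$. So Lemma~\ref{lemDet} applies at every point of $B$. It shows that the $\psi_i$ give the exponents of $(gM)_v$, and that the constant flag is its Stokes flag. Every point of $P^\circ$ lies in such a ball after a rotation of $v$. This proves (i) and (ii).
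\end{proof}

The theorem gives a finite procedure of linear algebra for following the Stokes flags of $(gM)_v$ along a path in $P^\circ$. Near a given time, choose five generic directions in the $x$-plane with gaps less than $\frac\pi2$, and keep their flags fixed. For two consecutive directions, choose any grading which splits both flags, and use it to define the flags in between. By compactness, finitely many such steps cover the path.

To see that this is correct, note that each pair of exponents has at most one Stokes direction in each gap. So Theorem~\ref{thmClassical}(ii) provides a grading which splits all flags in the gap. Any other grading which splits the two outer flags differs from it by an automorphism which is triangular for both outer orders, hence for all orders in between.

\begin{cor}\label{corGeneral}
Suppose that $M$ and $\wh M$ are connections on $\C^n$ with exponents of degree at most two. For $(v,b)$ in a dense open set, the Stokes flags of $\wh M_{\wh v}$ are obtained from those of $M_v$ by this procedure along the path \eqref{eqPath}, with exponents $g_t\psi$. Together with the exponents $J\psi$, they determine $\wh M$.
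\end{cor}
\begin{proof}
The dimension count in the proof of Theorem~\ref{thmMain} remains valid if we also require that the points $(z,w+b'z)\in\Lambda$ lie in $\Lambda^\circ$, and that $(1,v)\in P^\circ$. So for $(v,b)$ in a dense open set the path $(g_t,v)$ lies in $P^\circ$, and Theorem~\ref{thmGeneral} applies.

For the last assertion, consider two connections with these exponents and an isomorphism of their Stokes flags on one general line. By the procedure, it respects the flags on all lines in a dense Zariski open set. It is therefore algebraic, as in Step 1 of the proof of Theorem~\ref{thmRH}.
\end{proof}

For an arbitrary holonomic module $M$, the hypothesis of the corollary holds for $gM$ whenever $g$ lies in the dense open set $U\cap J^{-1}U$.

\end{document}
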